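\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\angles}[1]{\langle #1\rangle}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\newword}[1]{\emph{#1}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\GL}{GL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Tameness of dual attractors]{Tameness of dual attractors in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
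The natural extension of a Markov continued fraction algorithm is sought on the attractor $K$ of the transposed matrices. We show that, for Gauss-type algorithms in any dimension $d$, either $K$ is a Lebesgue nullset, or it is the closure of an open set and its boundary has dimension less than $d$. This follows from a theorem on iterated function systems that requires no conformality: when the pressure of the logarithm of the Jacobian vanishes, positive measure, nonempty interior and the open set condition are equivalent. In particular, a self-affine set of positive measure whose maps satisfy $\sum\abs{\det A_i}=1$ has dense interior. This was known for conformal maps and for affine maps with a common linear part. Infinitely many branches are allowed under a tail condition, and an example over the modular group shows that this condition cannot be dropped.
\end{abstract}

\thanks{\emph{2020 Math.~Subj.~Class.}: 28A80, 11K50, 11J70, 37C45}

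\maketitle

\section{Introduction}\label{s:intro}

Explicit invariant measures for continued fraction algorithms are usually obtained from a geometric model of the natural extension. The recipe was developed in higher dimension by Arnoux and Nogueira~\cite{AN}, and put in general form by Arnoux and Schmidt~\cite{AS}. One lets the matrices of the algorithm act on a first variable, and their transposes on a second one. For a Markov algorithm the attractor of the resulting skew product is a finite union of products $X_v\times K_v$, where $K=\bigcup_vK_v$ is the attractor of the iterated function system (IFS) formed by the transposed matrices. If $K$ has positive measure, one obtains the natural extension, the invariant density and a dual algorithm.

Computer pictures of $K$ are often fractal, and raise the question whether $K$ can be a \newword{strange attractor}, that is, a nowhere dense set of positive measure. Panti~\cite{P1} excluded this for Farey-type interval maps with branches in an extended Hecke group; see also~\cite{P2}. He conjugates the dual system to a system of similarities by means of a Minkowski function, and then applies the theorems of Bandt and Graf~\cite{BG} and of Schief~\cite{Sch}. In higher dimension the same question arises from the fractal domains observed by Arnoux and Labb\'e~\cite[\S7]{AL}. Methods that compute $K$ in favourable cases are given in~\cite{Me} and~\cite{Si}, but we know of no general result on its topology.

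The obstacle lies in the theory of IFSs. Call a system \newword{critical} if the total volume of its pieces is conserved, up to bounded factors, from one level to all the others; dual systems are always critical. For a critical system, positive measure is known to imply nonempty interior when the maps are similarities~\cite{Sch}, when they are conformal~\cite{PRSS}, \cite{LRY}, and when they are affine with a common linear part~\cite{LW}, \cite{SW}, \cite{HL}. In all these cases the small pieces of the attractor are round in a suitable metric, so that each has boundedly many neighbours of its own size, and the proofs rest on this bound. The pieces of a projective system in dimension at least $2$ are typically needles pointing in varying directions, and no such bound is available.

Our main result, Theorem~\ref{t:main}, removes every assumption on the shape of the pieces. \emph{If the attractor of a critical $C^{1+\alpha}$ system in $\Rbb^d$ has positive Lebesgue measure, then it is the closure of its interior, the strong open set condition holds, and the boundary has box dimension less than $d$.} As far as we know this is new even for self-affine sets in the plane. The theorem allows graph-directed systems and, under a tail condition, infinitely many maps. We deduce in Theorem~\ref{t:cf} that Gauss-type algorithms have no strange attractors, in any dimension and with no arithmetic or discreteness assumption on their matrices.

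In place of a bound on neighbours we use the fact that two disjoint sets cannot both fill more than half of a ball. A piece of $K$ does fill most of a small ball around most of its points. If we test this at a doubly exponential sequence of radii, the outcomes are almost independent (sparse scales serve the same purpose in the classical proof of the law of the iterated logarithm). It follows that the points of one piece within distance $r$ of another have measure $O\bigl((\log 1/r)^{-A}\bigr)$, for every $A$. This weak estimate is summable along the levels of the construction, and summability is all we need.

Our theorems do not say which alternative holds for a given algorithm; Panti's theorem does so for his maps. They do not cover algorithms without a Markov partition, and they apply to slow algorithms only through a Gauss-type acceleration.

The paper is organized as follows. In \S\ref{s:prelim} we define critical systems and collect their basic properties. In \S\ref{s:main} we state the two theorems, and prove them assuming the key statement, Theorem~\ref{t:main}(1). In \S\ref{s:ex} we give examples, including a strange attractor over the modular group. In \S\ref{s:overlap} we prove the overlap estimate, and in \S\ref{s:end} we use it to establish Theorem~\ref{t:main}(1).

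\section{Notation and preliminaries}\label{s:prelim}

We write $B(y,r)$ for an open ball in $\Rbb^d$, and $W^{(r)}$ for the open $r$-neighbourhood of the set $W$. The letters $C,c$ denote positive constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

Fix a strongly connected directed graph with finitely many vertices and a nonempty, at most countable, set of edges. A \newword{path} $u=u_1\cdots u_n$, of length $\abs{u}=n$, is a sequence of consecutive edges, and $u|k=u_1\cdots u_k$; there is an empty path at each vertex. We give each vertex $v$ its own copy of $\Rbb^d$, different copies being at infinite distance, and a nonempty bounded open set $R_v$ in that copy. We let $R=\bigcup_vR_v$.

For each edge $e$ from $v$ to $v'$, let $g_e$ be a $C^1$ diffeomorphism of $R_{v'}$ onto an open subset of $R_v$. We set $g_u=g_{u_1}\circ\cdots\circ g_{u_n}$, and write $g_uW$ for the image of the part of $W$ that lies in the domain of $g_u$. Finally we put
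\[
j_u=\sup\abs{\det Dg_u},\qquad
\ell(e)=\max\bigl\{0,\log_2\sup\norm{(Dg_e)^{-1}}\bigr\},\qquad
\ell(u)=\sum_k\ell(u_k),
\]
and assume that every $\ell(e)$ is finite.

\begin{definition}\label{d:critical}
The maps $g_e$ form a \newword{critical system} if the following hold for some constants $D\ge1$, $0<\lambda<1$, $\delta>0$.
\begin{itemize}
\item[(C1)] $\diam g_uR\le D\lambda^{\abs{u}}$ for every $u$. Thus every infinite path $\omega$ determines a point $\pi(\omega)\in\bigcap_n\overline{g_{\omega|n}R}$. The \newword{attractor} $K$ is the closure of the set of these points, and we require $K\subset R$.
\item[(C2)] $j_u\le D\abs{\det Dg_u(y)}$ for every $u$ and $y$.
\item[(C3)] $D^{-1}\le\sum_{\abs{u}=n}j_u\le D$ for every $n$.
\item[(C4)] For every $s\ge0$, the set $Z_s=\bigcup_{\ell(e)>s}g_eK$ satisfies $\Leb\bigl(Z_s^{(2^{-s})}\bigr)\le D2^{-\delta s}$.
\end{itemize}
\end{definition}

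\begin{remark}\label{r:finite}
Consider finitely many contracting $C^{1+\alpha}$ diffeomorphisms of $\Rbb^d$, and let $R$ be a small neighbourhood of their attractor. Then (C1) and (C4) are automatic, and (C2) is the usual bounded distortion of the Jacobian. The sums in (C3) are multiplicative up to a constant, so (C3) says that the pressure $\lim n^{-1}\log\sum_{\abs{u}=n}j_u$ vanishes. For affine maps $y\mapsto A_iy+b_i$ this means $\sum_i\abs{\det A_i}=1$.
\end{remark}

From now on the system is critical, and $K_v=K\cap R_v$. We have $g_eK\subseteq K$, and $\bigcup_eg_eK$ is dense in $K$. Since $j_e\ge2^{-d\ell(e)}$ and $\sum j_e<\infty$, only finitely many edges have $\ell(e)\le s$. Hence
\begin{equation}\label{e:cover}
K=\overline{Z_s}\cup\bigcup_{\ell(e)\le s}g_eK\qquad\text{for every }s\ge0.
\end{equation}
Fix $0<\eta_0\le1$ such that the closure of $K^{(\eta_0)}$ lies in $R$. A segment of length less than $2^{-\ell(e)}r$ issuing from $g_e(y)$ lifts to a curve of length less than $r$ issuing from $y$, provided that $y\in K$ and $r\le\eta_0$. By induction on $\abs{u}$ we get
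\begin{equation}\label{e:nbhd}
(g_uW)^{(2^{-\ell(u)}r)}\subseteq g_u\bigl(W^{(r)}\bigr)\qquad\text{for }W\subseteq K,\ 0<r\le\eta_0.
\end{equation}
We call $p_u=\Leb(g_uK)$ the \newword{weight} of $u$. The weight of a set of paths is the sum of the weights of its elements.

\begin{lemma}\label{l:basic}
Assume $\Leb(K)>0$.
\begin{enumerate}
\item We have $p_u\asymp j_u\asymp\Leb(g_uR)$ and $p_{uu'}\asymp p_up_{u'}$.
\item For every $n$, the sets $g_uK$ with $\abs{u}=n$ partition $K$ up to nullsets. In particular $p_u=\sum_ep_{ue}$.
\item For every path $w$ there is $\kappa<1$ such that the paths of length $n$ that do not contain $w$ have weight at most $C\kappa^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Each $K_v$ contains a diffeomorphic image of every other one, so all of them have positive measure. The statement then follows from (C2).

(2) By~\eqref{e:cover} and (C4) the sets $g_eK$ cover $K$ up to a nullset, and by iteration so do the sets $g_uK$ with $\abs{u}=n$. Suppose that $W=g_eK\cap g_{e'}K$ has positive measure, for two distinct edges leaving $v$. Let $a_n$ be the weight of all paths of length $n$, and $b_n$ the weight of those that end at $v$. Then
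\[
a_{n+1}\ge a_n+\sum_{\abs{u}=n}\Leb(g_uW)\ge a_n+cb_n.
\]
Every path can be prolonged to $v$ by one of finitely many fixed paths, so (1) and $a_n\ge\Leb(K)$ give $\sum_nb_n=\infty$. Thus $a_n\to\infty$, contradicting (C3). So the sets $g_eK$ are disjoint up to nullsets, and the general case follows because the maps are injective.

(3) For a suitable $b$, choose at each vertex a path of length $b$ that starts there and contains $w$. By (1), prolonging any $u$ by the chosen path gives a path of weight at least $cp_u$. By (2), the weight of the paths that avoid $w$ is therefore multiplied by at most $1-c$ every $b$ steps.
\end{proof}

The next lemma deals with large digits. It is trivial when there are finitely many edges, since one can take $M=1+\max\ell(e)$ and $F=\emptyset$.

\begin{lemma}\label{l:moderate}
Assume $\Leb(K)>0$. There is a constant $M\ge1$ with the following property. Call $u$ \newword{$m$-moderate} if $\ell(u|k)\le M\max\set{k,m}$ for every $k\le\abs{u}$. Then for all $1\le m\le n$ there is a set $F\subseteq K$ such that:
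\begin{enumerate}
\item $\Leb(F^{(r)})\le C2^{-m}$ for $r=\eta_02^{-Mn}$, with $C$ independent of $m,n$;
\item $K\setminus F\subseteq\bigcup_eg_eK$, and each point of $g_eK\setminus F$ belongs to $g_uK$ for some $m$-moderate path $u$ of length $n$ with $u_1=e$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{l:basic} and (C4) we have $\sum_{\ell(e)>s}j_e\le C\Leb(Z_s)\le C2^{-\delta s}$. Hence $Q=1+\sum_ej_e2^{\delta\ell(e)/2}$ is finite. Choose $M\ge1$ with $2^{\delta M/2}\ge4Q$. For an $m$-moderate path $w$ of length $k<n$, possibly empty, put
\[
s(w)=M\max\set{k+1,m}-\ell(w)\ge0,
\]
and let $F$ be the union of all the sets $g_w\overline{Z_{s(w)}}$.

By~\eqref{e:cover}, a point of $g_wK\setminus F$ lies in $g_{we}K$ for some $e$ with $\ell(e)\le s(w)$, and then $we$ is $m$-moderate. Moreover, if $g_eK\setminus F$ is nonempty then $\ell(e)\le Mm$, because $Z_{Mm}\subseteq F$. This gives (2) by induction.

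Since $\ell(w)+s(w)\le Mn$, formula~\eqref{e:nbhd} and (C4) show that the $r$-neighbourhood of $g_w\overline{Z_{s(w)}}$ has measure at most
\[
Dj_w2^{-\delta s(w)/2}\le Dj_w2^{\delta\ell(w)/2}(4Q)^{-\max\set{k+1,m}}.
\]
The sum of $j_w2^{\delta\ell(w)/2}$ over all paths of length $k$ is at most $CQ^k$. Therefore $\Leb(F^{(r)})\le C\sum_{k\ge0}4^{-\max\set{k+1,m}}\le C2^{-m}$.
\end{proof}

\section{Critical systems and continued fractions}\label{s:main}

The \newword{open set condition} holds for an open set $V\subseteq R$ if $V$ meets every $R_v$ and the sets $g_eV$ are pairwise disjoint subsets of $V$. It is \newword{strong} if $V$ meets $K$.

\begin{theorem}\label{t:main}
Let $K$ be the attractor of a critical system in $\Rbb^d$.
\begin{enumerate}
\item If $\Leb(K)>0$, then there is a path $w$ such that $g_wR\subseteq K$.
\item The following are equivalent: $K$ has positive measure; $K$ has nonempty interior; the open set condition holds for some open set.
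\item In this case $K$ is the closure of its interior $V$, the strong open set condition holds for $V$, and $\partial K$ has upper box dimension less than $d$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}(2)--(3) assuming (1)]
A set with nonempty interior has positive measure. Suppose that the open set condition holds for $V$. The sets $g_uV$ with $\abs{u}=n$ are disjoint and lie in $K^{(2D\lambda^n)}$. By (C2) and (C3) their total measure is bounded below independently of $n$. Since $K$ is compact, $\Leb(K)>0$.

Now assume $\Leb(K)>0$, take $w$ as in (1), and let $V$ be the interior of $K$. If $u=u'wu''$ contains $w$, then $g_uK$ lies in the open subset $g_{u'}g_wR$ of $K$, hence in $V$. Every path can be prolonged to one that contains $w$, so $V$ is dense in $K$. The sets $g_eV$ are open subsets of $K$, and so lie in $V$. They are disjoint up to nullsets by Lemma~\ref{l:basic}, and therefore disjoint.

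Apply Lemma~\ref{l:moderate} with $m=n$, and let $r=\eta_02^{-Mn}$. A point of $\partial K\setminus F$ lies in $g_uK$ for an $n$-moderate path $u$ of length $n$, and $u$ cannot contain $w$. By~\eqref{e:nbhd} we have $(g_uK)^{(r)}\subseteq g_uR$. Lemma~\ref{l:basic} then yields
\[
\Leb\bigl((\partial K)^{(r)}\bigr)\le C(2^{-n}+\kappa^n)\le Cr^\gamma
\]
for some $\gamma>0$ independent of $n$. Hence $\partial K$ has upper box dimension at most $d-\gamma$.
\end{proof}

We turn to continued fractions. For $x\in\Rbb^d$ write $\hat x=(1,x)\in\Rbb^{d+1}$, and for $X\subset\Rbb^d$ let $\hat X=\set{t\hat x:t>0,\ x\in X}$. A matrix $A$ acts projectively, by dividing $A\hat x$ by its first coordinate $(A\hat x)_0$.

\begin{definition}\label{d:gauss}
A \newword{Gauss-type algorithm} consists of a graph as in \S\ref{s:prelim}, of compact convex sets $X_v,Y_v\subset\Rbb^d$ with nonempty interior for each vertex, and of a matrix $A_e\in\GL_{d+1}\Rbb$ of determinant $\pm1$ for each edge. Writing $A_u=A_{u_1}\cdots A_{u_n}$, we require the following.
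\begin{itemize}
\item[(G1)] $\angles{\hat x,\hat y}>0$ for all $x\in X_v$ and $y\in Y_v$.
\item[(G2)] If $e$ goes from $v$ to $v'$, then $A_e\hat X_{v'}\subseteq\hat X_v$ and $A_e^T\hat Y_v\subseteq\hat Y_{v'}$. As $e$ ranges over the edges leaving $v$, the cylinders $A_eX_{v'}$ partition $X_v$ up to nullsets.
\item[(G3)] The diameters of the cylinders $A_uX$ tend to $0$ exponentially in $\abs{u}$, uniformly in $u$.
\item[(G4)] There is a finite set $\Xi$ of nonzero vectors such that $\min_{\xi\in\Xi}\abs{A_e\xi}$ is bounded independently of $e$.
\end{itemize}
The algorithm is the map $T$ of $X=\bigsqcup_vX_v$ that equals $A_e^{-1}$ on $A_eX$. Its \newword{skew product} is defined on $\bigsqcup_vX_v\times Y_v$ by
\[
\widetilde T(x,y)=(A_e^{-1}x,A_e^Ty)\qquad\text{for }x\in A_eX.
\]
Its \newword{dual system} consists of the maps $g_e=A_e^T$, on the graph with reversed edges.
\end{definition}

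Any two closed convex cones with interior, whose nonzero vectors pair positively, take the form $\hat X_v,\hat Y_v$ in suitable dual coordinates. Conditions (G1)--(G3) are a geometric form of the usual Markov, R\'enyi and expansion conditions. Condition (G4) is automatic if there are finitely many branches. It also holds whenever each step of the algorithm keeps one vector of the previous basis, as multiplicative algorithms typically do.

\begin{theorem}\label{t:cf}
The dual system of a Gauss-type algorithm is critical. Let $K$ be its attractor and $\Omega=\bigsqcup_vX_v\times K_v$. Either $K$ is a nullset, and then so is every measurable $S$ with $\widetilde TS=S$, or else all of the following hold.
\begin{enumerate}
\item $K$ is the closure of its interior $V$, and $\partial K$ has upper box dimension less than $d$.
\item The restriction of $\widetilde T$ to $\Omega$ preserves $\angles{\hat x,\hat y}^{-d-1}\ud x\ud y$, and is the natural extension of $T$ with respect to the invariant density
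\[
h(x)=\int_{K_v}\angles{\hat x,\hat y}^{-d-1}\ud y,\qquad x\in X_v.
\]
\item The sets $g_eV$ are disjoint, open, and fill $V$ up to a nullset. The dual map, equal to $g_e^{-1}$ on $g_eV$, has $\widetilde T^{-1}$ as its natural extension.
\item For all $x\in X_v$ outside a set of measure $C\kappa^n$, with $\kappa<1$, the whole fibre $\set{x}\times Y_v$ is mapped into $\Omega$ by $\widetilde T^n$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:cf} assuming Theorem~\ref{t:main}]
Let $u$ be a path of the algorithm from $v$ to $v'$, let $A=A_u$, and let $g$ be the projective map induced by $A^T$. Then $g$ is the map of the dual system attached to the reversed path. By (G1), (G2) and compactness, for $x\in X_{v'}$ and $y\in Y_v$ we have
\[
\abs{A\hat x}\asymp\angles{A\hat x,\hat y}=\angles{\hat x,A^T\hat y}\asymp\abs{A^T\hat y}.
\]
Hence $\abs{A\hat x}$ is independent of $x$ up to a constant. Since $X_{v'}$ has interior, all these quantities are comparable to $\norm{A}$, and so are $(A\hat x)_0$ and $(A^T\hat y)_0$. It follows that $(A^T\hat y)_0\asymp\norm{A}$ also for $y\in Y_v^{(\eta_1)}$, for some $\eta_1>0$ independent of $u$. The Jacobian of $g$ is $(A^T\hat y)_0^{-d-1}$ in absolute value, and similarly for $A$. Therefore, on $Y_v^{(\eta_1)}$,
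\begin{equation}\label{e:jac}
\abs{\det Dg}\asymp\norm{A}^{-d-1}\asymp\Leb(AX_{v'}).
\end{equation}

On bounded sets we have $\abs{y-y'}\asymp\abs{\hat y\wedge\hat y'}$. So $g$ is Lipschitz on $Y_v^{(\eta_1)}$ with constant at most $C\norm{\wedge^2A}/\norm{A}^2$. In the same way $\diam AX_{v'}\asymp\norm{\wedge^2A}/\norm{A}^2$, because the bivectors $\hat x\wedge\hat x'$ with $x,x'\in X_{v'}$ span $\wedge^2\Rbb^{d+1}$. By (G3) the Lipschitz constant of $g$ is at most $C\lambda^{\abs{u}}$, for some $\lambda<1$.

Let $Y=\bigsqcup_vY_v$, and let $R$ be the union of the images of $Y^{(\eta)}$ under all the maps $g$, including the identity. This set is open and invariant, and lies in $Y^{(\eta_1)}$ if $\eta$ is small. So (C1) holds, with $K\subseteq Y$. Conditions (C2) and (C3) follow from~\eqref{e:jac}, because the cylinders of a given level partition $X$.

Next, $\norm{(Dg_e)^{-1}}\le\norm{Dg_e}^{d-1}/\abs{\det Dg_e}\le C\norm{A_e}^{d+1}$. Thus $\ell(e)>s$ implies $\norm{A_e}\ge c2^{s/(d+1)}$. By (G4) there is $\xi\in\Xi$ with $\abs{\angles{\xi,A_e^T\hat y}}\le C$ on $Y$, so every $y'\in g_eK$ satisfies $\abs{\angles{\xi,\hat y'}}\le C/\norm{A_e}$. Hence $Z_s$ is a bounded set covered by a fixed number of slabs of width $C2^{-s/(d+1)}$, which gives (C4). The dual system is therefore critical.

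If $\widetilde TS=S$, then the second coordinate of each point of $S$ lies in $K^{(2D\lambda^n)}$ for every $n$. So $S\subseteq\Omega$, which settles the first alternative.

Assume $\Leb(K)>0$. Then (1) and the first sentence of (3) follow from Theorem~\ref{t:main} and Lemma~\ref{l:basic}. For $(x',y')=\widetilde T(x,y)$, put $a=(A_e\hat x')_0$ and $b=(A_e^T\hat y)_0$. We have $\ud x=a^{-d-1}\ud x'$, $\ud y'=b^{-d-1}\ud y$ and $a\angles{\hat x,\hat y}=b\angles{\hat x',\hat y'}$, so $\widetilde T$ locally preserves the measure in (2). It maps $A_eX_{v'}\times K_v$ bijectively onto $X_{v'}\times g_eK_v$, and both families of sets partition $\Omega$ up to nullsets. Thus $\widetilde T$ is an automorphism of $\Omega$.

Almost surely, the first coordinates along the backward orbit of $(x,y)$ determine the edges that were used, and these determine $y$ by (C1). Likewise the second coordinates along the forward orbit determine $x$, by (G3). This is Rohlin's characterization of the natural extension~\cite{Ro}, and proves (2) and (3).

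Finally, take $w$ as in Theorem~\ref{t:main}(1). If the first $n$ edges in the expansion of $x$ contain the reversal of $w$, then $\widetilde T^n(\set{x}\times Y_v)\subseteq\Omega$. By~\eqref{e:jac} and Lemma~\ref{l:basic}, the remaining points $x$ have measure at most $C\kappa^n$.
\end{proof}

\section{Examples: the role of the hypotheses}\label{s:ex}

\begin{example}
By Remark~\ref{r:finite}, Theorem~\ref{t:main} applies to every self-affine set defined by invertible contractions with $\sum_i\abs{\det A_i}=1$. The matrices need not commute, generate a discrete group, or satisfy any irreducibility or domination condition. Criticality cannot be dropped, since there are self-similar sets in the plane with positive measure and empty interior~\cite{CJPPS}. Nor can $C^{1+\alpha}$ be replaced by $C^1$, as Bowen's Cantor set of positive measure shows~\cite{Bo}.
\end{example}

\begin{example}
The Jacobi--Perron map of $[0,1]^d$ sends $x$ to the vector of fractional parts of $(x_2/x_1,\ldots,x_d/x_1,1/x_1)$. It is an irreducible Markov map with respect to the simplices on which the coordinates have a given order, and it satisfies (G3); see~\cite{Schw}, \cite{BAG}. If $a_1,\ldots,a_d$ are the integer parts, the corresponding matrix has
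\[
A^T\hat y=\Bigl(a_d+y_1+\sum_{k<d}a_ky_{k+1},\ y_2,\ldots,y_d,\ 1\Bigr).
\]
Since $a_d\ge1$, conditions (G1) and (G2) hold with $Y_v=[0,1]^d$. All columns of $A$ except the first are standard basis vectors, so (G4) holds as well. Thus Theorem~\ref{t:cf} applies for every $d$.
\end{example}

\begin{example}
Consider a map of $[0,\infty]$ with finitely many full branches, whose inverses are given by nonnegative real matrices of determinant $\pm1$, and whose cylinders shrink to points. These include the Farey-type maps of~\cite{P1}, but the branches may now generate a dense subgroup. Take as sets $X_v$ the cylinders of level two that contain neither $0$ nor $\infty$, let $Y_v=[0,\infty]$, and let $T$ be the first return map to $\bigcup_vX_v$.

Conditions (G1) and (G2) are clear. The $X_v$ correspond to strictly positive matrices, which contract the Hilbert metric, and this gives (G3). During an excursion outside $\bigcup_vX_v$ an orbit follows the eventually periodic orbit of an endpoint. So the matrices of $T$ have the form $PU^nP'$, with $P,U,P'$ in a finite set and $U$ triangular. As $U$ has a real eigenvalue of modulus at most $1$, condition (G4) holds. Hence the dual attractor of $T$ is null or has dense interior.
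\end{example}

\begin{example}\label{ex:strange}
Without (G4), strange attractors occur already for $d=1$ and integer matrices. We use the classical code of first passages of a random walk. Give the partial quotient $1$ the value $+1$, and all the other partial quotients the value $-1$. For $x=[0;a_1,a_2,\ldots]$, let $S_n(x)$ be the total value of $a_1,\ldots,a_n$. The digit $1$ has Gauss measure $\log_2(4/3)<1/2$, so $S_n\to-\infty$ almost everywhere.

Let $G$ be the Gauss map, and let $T(x)=G^n(x)$, where $n$ is the first time at which $S_n(x)=-1$. This map has full branches in $\GL_2\Zbb$, and satisfies (G1)--(G3) with $X=Y=[0,1]$. The matrices of $G$ are symmetric, so the dual system is obtained by reversing words. The reversed words are those of total value $-1$ whose nonempty initial segments all have value at most $-1$. Put
\[
\Lambda=\set{y\text{ irrational}:S_n(y)\le-1\text{ for all }n\ge1}.
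\]
Infinite concatenations of reversed words lie in $\Lambda$. Conversely, if $y\in\Lambda$ and $S_n(y)\to-\infty$, then the expansion of $y$ is such a concatenation in exactly one way: it must be cut at the last visits of $S_n(y)$ to $-1,-2,\ldots$. So $K\subseteq\overline\Lambda$, the two sets agree up to a nullset, and $[0,1]\times K$ carries the natural extension of $T$ if it has positive measure.

For almost every $y$ the sequence $0,S_1(y),S_2(y),\ldots$ attains its maximum for a last time $k$, and then $G^k(y)\in\Lambda$. Hence $\Leb(K)>0$. On the other hand, appending enough $1$s to any word gives a cylinder that misses $\Lambda$. Thus $K$ is a Cantor set of positive measure.
\end{example}

\section{Overlaps}\label{s:overlap}

In this section and the next, $K$ is the attractor of a critical system and has positive measure. We make no use of Theorem~\ref{t:main}. For an edge $e$ and $r>0$, let
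\[
K^*_e=\bigcup_{e'\ne e}g_{e'}K,\qquad
O(r)=\bigcup_e\set{y\in g_eK:\dist(y,K^*_e)<r}.
\]

\begin{theorem}\label{t:overlap}
For every $A>0$ there is a constant $C_A$ such that
\[
\Leb\bigl(O(r)\bigr)\le C_A\bigl(\log(1/r)\bigr)^{-A}\qquad\text{for }0<r<1/2.
\]
\end{theorem}

We say that a nonempty path $u$ is \newword{$r$-sparse} if, for some $y\in g_uR$, the first-level piece $g_{u_1}K$ fills at most half of $B(y,r)$. First-level pieces are disjoint up to nullsets. Hence, for every $r>0$,
\begin{equation}\label{e:half}
u_1\ne u'_1\ \text{ and }\ g_uR\cap g_{u'}R\ne\emptyset
\quad\Longrightarrow\quad u\text{ or }u'\text{ is $r$-sparse}.
\end{equation}
The next lemma shows that sparseness is unlikely, whatever the first edges of the path may be.

\begin{lemma}\label{l:trial}
For every $\varepsilon>0$ there is $0<\eta\le\eta_0$ with the following property. Let $w$ be a nonempty path, let $n>\abs{w}$, and assume
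\[
4dD\lambda^n\le r\le\eta2^{-\ell(w)}.
\]
Then the $r$-sparse paths of length $n$ that begin with $w$ have weight at most $\varepsilon p_w$.
\end{lemma}
\begin{proof}
Let $\beta$ be the volume of a ball of radius $r$, and let $u$ be one of these paths. If $y,y'\in g_uR$ then $\abs{y-y'}\le r/(4d)$, so
\[
\Leb\bigl(B(y',r)\setminus B(y,r)\bigr)\le\bigl(1-(1-1/(4d))^d\bigr)\beta\le\beta/4.
\]
Since $u$ is $r$-sparse and $g_wK\subseteq g_{u_1}K$, it follows that $\Leb\bigl(B(y,r)\setminus g_wK\bigr)\ge\beta/4$ for every $y\in g_uK$. Let $P$ be the weight to be estimated. The sets $g_uK$ are subsets of $g_wK$, disjoint up to nullsets, so Fubini's theorem gives
\begin{align*}
\frac P4&\le\frac1\beta\int_{g_wK}\Leb\bigl(B(y,r)\setminus g_wK\bigr)\ud y
=\frac1\beta\int_{z\notin g_wK}\Leb\bigl(B(z,r)\cap g_wK\bigr)\ud z\\
&\le\Leb\bigl((g_wK)^{(r)}\setminus g_wK\bigr).
\end{align*}
By~\eqref{e:nbhd} the last set is contained in $g_w(K^{(\eta)}\setminus K)$. Therefore
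\[
P\le4j_w\Leb(K^{(\eta)}\setminus K)\le Cp_w\Leb(K^{(\eta)}\setminus K).
\]
Since $K$ is compact, the last factor tends to $0$ with $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:overlap}]
Let $M$ be as in Lemma~\ref{l:moderate}, and fix an integer $L\ge2$ with $\lambda^L\le2^{-M-1}$. Define $\varepsilon$ by $4\varepsilon=L^{-3A}$, and take $\eta$ from Lemma~\ref{l:trial}. Set
\[
n_k=L^k,\qquad r_k=4dD\lambda^{n_{k+1}}.
\]
Then $r_k\le4dD\,2^{-n_k}2^{-Mn_k}$. So, for every large enough integer $N$,
\begin{equation}\label{e:scales}
r_k\le\eta2^{-Mn_k}\qquad\text{for all }k\ge N.
\end{equation}
Fix such an $N$, and let ``moderate'' mean $n_N$-moderate. For $N\le k<3N$, we say that a path $u$ of length at least $n_{k+1}$ \newword{fails at $k$} if $u|n_{k+1}$ is $r_k$-sparse.

\smallskip
\noindent\emph{Claim.} The moderate paths of length $n_{3N}$ that fail at $N$ or more indices have weight at most $(4\varepsilon)^N\Leb(K)$.

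\smallskip
\noindent\emph{Proof of Claim.} Fix a set $I$ of $N$ indices. For $N\le k\le3N$, let $P_k$ be the weight of the moderate paths of length $n_k$ that fail at every index of $I$ smaller than $k$. We have $P_N\le\Leb(K)$. Initial segments of moderate paths are moderate, so $P_{k+1}\le P_k$ by Lemma~\ref{l:basic}(2). A moderate path $w$ of length $n_k$ has $\ell(w)\le Mn_k$. By~\eqref{e:scales}, Lemma~\ref{l:trial} applies to $w$ with $n=n_{k+1}$ and $r=r_k$, and yields $P_{k+1}\le\varepsilon P_k$ for $k\in I$. Hence $P_{3N}\le\varepsilon^N\Leb(K)$. There are at most $4^N$ choices for $I$, and the claim follows.

\smallskip
Let $H$ be the union of the sets $g_uR$ over the paths in the claim. By Lemma~\ref{l:basic}(1) we have $\Leb(H)\le CL^{-3AN}$. Let $F$ be given by Lemma~\ref{l:moderate} for $m=n_N$ and $n=n_{3N}$, and put $\rho_N=\eta_02^{-Mn_{3N}}$. We show that
\begin{equation}\label{e:inclusion}
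O(\rho_N)\subseteq F^{(\rho_N)}\cup H.
\end{equation}

Let $y\in g_eK$ and $z\in g_{e'}K$, with $e\ne e'$ and $\abs{y-z}<\rho_N$, and assume $y\notin F^{(\rho_N)}$. Then neither $y$ nor $z$ is in $F$. So $y\in g_uK$ and $z\in g_{u'}K$, for moderate paths $u,u'$ of length $n_{3N}$ that begin with $e$ and $e'$, respectively. By~\eqref{e:nbhd} we have $y\in B(z,\rho_N)\subseteq g_{u'}R$. Consequently $y\in g_{u|n}R\cap g_{u'|n}R$ for every $n\le n_{3N}$. By~\eqref{e:half}, at each of the $2N$ indices at least one of $u,u'$ fails. One of them therefore fails at least $N$ times, and $y\in H$. This proves~\eqref{e:inclusion}.

We conclude that
\[
\Leb\bigl(O(\rho_N)\bigr)\le C\bigl(2^{-L^N}+L^{-3AN}\bigr)\le C_AL^{-3AN}.
\]
Given a small $r$, choose $N$ with $\rho_{N+1}<r\le\rho_N$. Then $O(r)\subseteq O(\rho_N)$ and $\log(1/r)\le CL^{3N}$, which gives the required bound. For $r$ bounded away from $0$ it suffices to enlarge $C_A$.
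\end{proof}

\section{End of proof of Theorem~\ref{t:main}}\label{s:end}

It remains to prove (1). The idea is that a hole which is not filled by nearby pieces is, most of the time, never filled at all. Such holes would then occupy a definite amount of volume arbitrarily close to $K$.

Call a path $u$ of length $k\ge1$ \newword{crowded} if
\[
\dist(g_uK,K^*_{u_1})\le2D\lambda^k.
\]
In this case $g_uK\subseteq O(4D\lambda^k)$, by (C1). By Theorem~\ref{t:overlap} with $A=2$, the crowded paths of length $k$ have weight at most $Ck^{-2}$.

Given $N$, call a path of length $n>N$ \newword{isolated} if none of its final segments of length greater than $N$ is crowded. By Lemma~\ref{l:basic}, the paths of length $n$ that are not isolated have weight at most
\[
C\sum_{N<k\le n}\Bigl(\sum_{\abs{u'}=n-k}p_{u'}\Bigr)\Bigl(\sum_{\substack{\abs{u''}=k\\u''\text{ crowded}}}p_{u''}\Bigr)\le C\sum_{k>N}k^{-2},
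\]
with $C$ independent of $n$ and $N$. Fix $N$ so that this is at most $\Leb(K)/4$.

By the same product estimate, there is a finite set $\mathcal W$ of paths of length $N$ such that, for every $n>N$, the paths of length $n$ that do not end with an element of $\mathcal W$ have weight at most $\Leb(K)/4$. So for every $n>N$ we can choose $w_n\in\mathcal W$ such that the set $\mathcal U_n$ of isolated paths of length $n$ ending with $w_n$ satisfies
\begin{equation}\label{e:many}
\sum_{u\in\mathcal U_n}p_u\ge\frac{\Leb(K)}{2\,\#\mathcal W}.
\end{equation}

\smallskip
\noindent\emph{Claim.}
\begin{itemize}
\item[(i)] If $u=u'w_n\in\mathcal U_n$, then $g_uR\setminus K=g_{u'}(g_{w_n}R\setminus K)$.
\item[(ii)] The sets $g_uR$, for $u\in\mathcal U_n$, are pairwise disjoint.
\end{itemize}

\noindent\emph{Proof of Claim.} (i) Let $ez$ be a final segment of $u$ of length $k>N$, with first edge $e$. It is not crowded, and $g_{ez}R$ is a set of diameter at most $D\lambda^k$ that contains $g_{ez}K$. Hence $g_{ez}R$ misses $\overline{K^*_e}$. Since $K=g_eK\cup\overline{K^*_e}$, we get
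\[
g_{ez}R\setminus K=g_{ez}R\setminus g_eK=g_e(g_zR\setminus K).
\]
Applying this for $k=n,n-1,\ldots,N+1$ gives (i).

(ii) Suppose that two distinct paths in $\mathcal U_n$ give intersecting sets, and delete their longest common initial segment. Since both paths end with $w_n$, we are left with final segments $z,z'$ of a common length $k>N$, with $z_1\ne z'_1$. By injectivity $g_zR$ meets $g_{z'}R$, so $\dist(g_zK,g_{z'}K)\le2D\lambda^k$. As $g_{z'}K\subseteq K^*_{z_1}$, the path $z$ is crowded, a contradiction.

\smallskip
The sets $g_uR\setminus K$, for $u\in\mathcal U_n$, are thus disjoint subsets of $K^{(2D\lambda^n)}\setminus K$. If $u=u'w_n$ then $p_u\le p_{u'}\le j_{u'}\Leb(K)$. Using the claim, (C2) and~\eqref{e:many}, we obtain
\[
\Leb\bigl(K^{(2D\lambda^n)}\setminus K\bigr)
\ge\sum_{u'w_n\in\mathcal U_n}\frac{j_{u'}}{D}\Leb(g_{w_n}R\setminus K)
\ge c\min_{w\in\mathcal W}\Leb(g_wR\setminus K),
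\]
with $c>0$ independent of $n$. The left side tends to $0$, because $K$ is compact. Hence $g_wR\setminus K$ is a nullset for some $w\in\mathcal W$. This set is open, so it is empty. Therefore $g_wR\subseteq K$, which completes the proof of Theorem~\ref{t:main}, and with it that of Theorem~\ref{t:cf}.\qed

\end{document}
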